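# THE KNOTTING OF A GIVEN CONTRACTIBLE 4-MANIFOLD IN THE 4-SPHERE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazur's manifold, and the contractible manifold bounded by the Poincaré sphere, are shown to have infinitely many locally flat embeddings in $S^4$, distinguished by the groups of their complements. The same is proved for every compact contractible 4-manifold other than the ball, except possibly when the $L^2$ rho-invariant of each prime summand of the boundary takes one of seven values modulo 1.

## 1. Introduction

The question considered here is whether a compact contractible 4-manifold $M$, *chosen in advance*, can be knotted in $S^4$. By Freedman's theorem the double of $M$ is homeomorphic to $S^4$, so $M$ has a locally flat embedding with contractible complement. It will be proved in Theorem 9 that $M$ has infinitely many more, whose complements have pairwise non-isomorphic fundamental groups, provided that some prime summand $Y \neq S^3$ of $\partial M$ satisfies
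$$\rho^{(2)}(Y)\not\equiv \pm\tfrac1{12},\ \pm\tfrac38,\ \pm\tfrac5{12},\ \tfrac12 \pmod 1 .$$
Here $\rho^{(2)}$ is the real-valued invariant of Cheeger and Gromov. The proviso holds for every Seifert fibred homology sphere other than $S^3$. Thus Mazur's original manifold knots with non-trivial group, and the Poincaré sphere has infinitely many locally flat embeddings in $S^4$.

Lickorish [13] showed that every perfect group with a balanced presentation is the group of the complement of *some* contractible manifold. Livingston [14, 15] obtained infinitely many embeddings of such manifolds, and groups of large negative deficiency. He also gave Mazur's manifold two smooth embeddings, both with simply connected complement. In all the constructions that give non-trivial groups, the manifold is built to suit the group. Livingston asked whether a Mazur manifold with unknotted 2-handle can have non-simply connected complement, and whether there is a contractible 4-manifold that does not knot. Nersisyan [17] has recently asked again whether a prescribed manifold can be given a non-trivial group. A general account of embeddings of 3-manifolds in $S^4$ is in [10].

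The present results fall short of a full answer in two ways. The seven values remain undecided; they come from the method, and no obstruction is known to correspond to them. Also the embeddings are topological, for Freedman's surgery is used, whereas those of [13] and [14] are smooth.

Surgery is available for finite groups, but a signature inequality of the Casson–Gordon kind often prevents the complement from having a finite group. The complement will therefore be assembled from many pieces, each with finite fundamental group and each accounting for a little of the signature. The pieces meet alternately in homology spheres and in modified prism manifolds, and the resulting group is virtually free. Lemma 2, which supplies the spheres for surgery, is akin to the cancellation theorems of Hambleton and Kreck [9], applied to closed manifolds in [1].

## 2. A reminder of signatures and surgery

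All manifolds are compact and oriented. Dimensions of twisted homology and cohomology groups are denoted by $h_j$ and $h^j$.

A unitary representation $\alpha$ of the group of a closed 3-manifold $Y$ has an invariant $\rho_\alpha(Y)$, additive in $\alpha$ and changing sign with the orientation [4]. For a representation of the group of a 4-manifold $V$,
$$\operatorname{sign}_\alpha V-\dim\alpha\cdot\operatorname{sign}V=\rho_\alpha(\partial V).\tag{1}$$
If $Q\subset SU(2)$ is finite, and $g\in Q$ has eigenvalues $e^{\pm i\theta_g}$, then for one orientation of $S^3/Q$
$$\rho_\alpha(S^3/Q)=\frac1{|Q|}\sum_{g\ne1}(\dim\alpha-\operatorname{tr}\alpha(g))\cot^2(\theta_g/2).\tag{2}$$

A closed connected 3-manifold $Y$ is *marked* by a surjection of $\pi_1Y$ onto a finite group $\Gamma$. With $\tilde Y$ the corresponding cover and $F$ a field, put
$$\rho(Y)=\frac{\rho_{\mathbb C\Gamma}(Y)}{|\Gamma|},\qquad \delta_F(Y)=\frac{h_1(\tilde Y;F)-1}{|\Gamma|}.$$
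For a sequence of markings whose kernels are nested and have trivial intersection, $\rho(Y)$ converges to $\rho^{(2)}(Y)$, up to a convention of sign [6, 16].

A *$k$-frame* in a hermitian form $\lambda$ is a sequence $a_1,\dots,a_k,b_1,\dots,b_k$ with
$$\lambda(a_i,a_j)=\lambda(b_i,b_j)=0,\qquad \lambda(a_i,b_j)=\delta_{ij}.$$
If $\pi_1V$ is finite and the equivariant intersection form on $\pi_2V$ has a $k$-frame, then $V$ is homeomorphic to $W\,\#\,k(S^2\times S^2)$ for some $W$ with the same boundary [7, 10.3]. The self-intersection numbers required in that theorem vanish automatically, because $V$ is oriented. Three other facts from [7] will be used. Every homology 3-sphere bounds a contractible manifold, a simply connected homology 4-sphere is $S^4$, and there is a closed simply connected manifold with form $E_8$.

## 3. The finding of frames

Let $V$ be a spin 4-manifold with finite fundamental group $G$, and let $E$ be a simple $G$-module over an algebraically closed field. Write $r(E)$ for the rank of the intersection pairing between the spherical classes in $H_2(V;E)$ and those in $H_2(V;E^*)$.

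**Lemma 1.** *Let $\ell$ be a prime. Suppose that $H_2(V;\mathbb Z)$ has a $k$-frame of spherical classes, and that $r(E)>2k\dim E$ for every non-trivial simple $E$ of characteristic $\ell$. Then $\pi_2V\otimes\mathbb Z_\ell$ has a $k$-frame.*

*Proof.* Reduce $\lambda$, together with its quadratic refinement, modulo the radical $J$ of $\mathbb Z_\ell G$. By Morita equivalence, each involution-invariant factor of $\mathbb Z_\ell G/J$ gives a form of rank $r(E)$ over a finite field. This is a pairing of two vector spaces, or a hermitian, alternating or quadratic form. Any such form of rank greater than $2s$ contains $s$ hyperbolic planes, and $k\dim E$ planes give a $k$-frame in that factor. The trivial factor has a frame by hypothesis.

Lifting gives a row $x$ of $2k$ elements with Gram matrix $H+T+T^*$, where $H$ is the matrix of a frame and $T$ has entries in $J$. If $T$ has entries in $J^m$, then the Gram matrix of $x(1-HT)$ has the same form with $T$ in $J^{2m}$. Iteration converges to a frame. ∎

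From now on $C=\{1,c\}$ is the group of order two and $G=S\times C$. A simple $G$-module is *large* if $S$ acts non-trivially. The only other simple modules are the trivial module and the sign module.

**Lemma 2.** *Let $L$ be a finitely generated $\mathbb ZG$-module with a hermitian form. Suppose that*

*(a) $L\otimes\mathbb Z_\ell$ has a $k$-frame for every prime $\ell$;*

*(b) $L\otimes\mathbb Q$, modulo its radical, has a $k$-frame whose orthogonal complement contains the sign module and also a totally isotropic submodule $I_0$ that is a sum of large simple modules in which every one occurs.*

*Then $L$ has a $k$-frame.*

*Proof.* Factor out the radical, so that $L$ is torsion-free and the form is non-degenerate. Choose a finite set $\Pi$ of primes, including the divisors of $|G|$, such that the form is non-singular over $R=\mathbb Z[1/\Pi]G$. This ring is a product of maximal orders.

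Firstly, the rational frame $x$ will be made integral at $\Pi$. For $\ell\in\Pi$, Witt's theorem gives an isometry $g_\ell$ of $L\otimes\mathbb Q_\ell$ carrying $x$ to a frame $x_\ell$ in $L\otimes\mathbb Z_\ell$. It lies in the identity component $\mathbf U$ of the algebraic group of isometries if it has determinant 1 on each factor that is the orthogonal group of a quadratic space over a field. (On factors defined by a quaternion division algebra there is no condition.) On the trivial factor, arrange this by interchanging $a_1$ and $b_1$ in $x_\ell$ if necessary. On every other factor the complement of $x$ is non-zero, so $g_\ell$ can be composed with a reflection fixing $x$.

The Cayley transform shows $\mathbf U$ to be a rational variety, so $\mathbf U(\mathbb Q)$ is dense in $\prod_\Pi\mathbf U(\mathbb Q_\ell)$ [18, §7.1]. After applying a rational isometry close to the $g_\ell$, it may be assumed that $x=(a,b)$ lies in $L\otimes\mathbb Z_\ell$ for every $\ell\in\Pi$.

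Next, let $N$ be the intersection of $L[1/\Pi]$ with the totally isotropic module spanned by $I_0$ and the $a_i$. It is a direct summand of $L[1/\Pi]$, since $R$ is hereditary. By the Steinitz theorem for maximal orders [20, §27],
$$N=f_1R\oplus\dots\oplus f_kR\oplus I,$$
with the $f_i$ free generators and $I\otimes\mathbb Q\cong I_0$.

On the trivial and sign components, $a=fX_\pm$ for matrices $X_\pm\in GL_k(\mathbb Q)$. Multiplying $f_1$ by a unit of $R$ makes their determinants $d_\pm$ prime to $\Pi$. Then
$$u=d_+\frac{1+c}2+d_-\frac{1-c}2$$
is a unit of $\mathbb Z_\ell G$ for each $\ell\in\Pi$. Replacing $a_1,b_1$ by $a_1u^{-1},b_1u$ makes both determinants 1.

Call an automorphism $1+\theta$ of $N\otimes\mathbb Q$ *elementary* if $\theta$ maps one of the $k+1$ displayed summands into another and vanishes on the rest. Some product of elementary automorphisms carries $f$ to $a$. On the trivial and sign components this is because elementary matrices generate $SL_k(\mathbb Q)$. A large component is Morita equivalent to a vector space over a division ring. There these automorphisms and their commutators give all elementary matrices. The sequences $f$ and $a$ become independent sequences that do not span, because $I$ is non-zero on that component, and the elementary group is transitive on such sequences.

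As $\mathbb Z[1/\Pi]$ is dense in $\prod_\Pi\mathbb Q_\ell$, each $\theta$ can be approximated by one defined over $R$. There results an automorphism of $N$ carrying $f$ to a sequence $a'$ that is close to $a$ at every $\ell\in\Pi$. So the $a_i'$ lie in $L$ and span a totally isotropic submodule.

Finally, consider the map $L\to(\mathbb ZG)^k$ given by pairing with $a'$. It is surjective away from $\Pi$, where $a'$ is a basis of a summand. It is surjective at $\Pi$, where $\lambda(a',b)$ is close to the identity matrix. So the equations $\lambda(a',b')=1$ have a solution $b'$ in $L$. Over $\mathbb Z_2$ they have the totally isotropic solution $b\,\lambda(a',b)^{-1}$, and $b'$ can be chosen congruent to this modulo 2. Then $\lambda(b',b')=2B$ for a hermitian matrix $B$ over $\mathbb ZG$, and $(a',\,b'-a'B)$ is a frame. ∎

## 4. Some large finite groups

**Lemma 3.** *Given a finite group $A$ and $\epsilon>0$, there are arbitrarily large finite groups $S\supset A$ with the following properties.*

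*(i) $H_1(S)=H_2(S)=0$, the map $H_3(A)\to H_3(S)$ is zero, and each non-trivial element of $A$ normally generates $S$.*

*(ii) Every non-trivial simple $S$-module $E$, over any algebraically closed field, contains a free $A$-submodule of codimension at most $\epsilon\dim E$. Moreover $h^1(S;E)$ and $h^2(S;E)$ are at most $\epsilon\dim E$.*

*(iii) In characteristic zero, the Schur index of $E$ over $\mathbb Q$ is at most $\epsilon\dim E$.*

*Proof.* Take $S=SL(d,p)$, where $d$ is a large multiple of $4|A|^2$ and the prime $p$ is large compared with $d$. Let $A$ permute the standard basis freely. The group $S$ is quasisimple with trivial multiplier [22], and non-trivial elements of $A$ are not central.

Put $S_1=SL(4|A|,p)$ and $t=d/4|A|$. The inclusion of $A$ factors as $A\to S_1\to S_1^t\to S$, the middle map being the diagonal. Since $S_1$ is perfect, $H_3(S_1^t)$ is the direct sum of the $H_3$ of the factors, and these factors are conjugate in $S$. The map on $H_3(A)$ is therefore $t$ times another map. It is zero because $|A|$ divides $t$. This proves (i).

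*Characteristic different from $p$.* Let $X_{ij}$ be the root subgroups and let $R_i\cong\mathbb F_p^{d-1}$ be the product of those in row $i$. The non-trivial characters of $R_i$ are conjugate under its normaliser, so they occur in $E$ with equal multiplicity. Fewer than $1/p$ of them are trivial on $X_{ij}$. Hence $E^{R_i}$ has codimension at most $\dim E/p$ in $E^{X_{ij}}$. The same holds for columns. Any two root subgroups are connected by a sequence of shared rows and columns, and $E^S=0$. It follows that
$$\dim E^{X_{ij}}\le d^2\dim E/p .\tag{3}$$

The transvections with centre $v=(1,\dots,1)$ form a conjugate of $R_1$ that is normalised by $A$. Its character group is $\mathbb F_p^d/\langle v\rangle$, of which a non-trivial element of $A$ fixes at most the fraction $1/p$. The eigenspaces belonging to free $A$-orbits of characters thus form a free $A$-submodule of codimension at most $(d^2+|A|)\dim E/p$.

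The Tits building of $S$ is 2-connected and has quotient a simplex. Its equivariant spectral sequence bounds $h^1(S;E)$ and $h^2(S;E)$ by the sum of the $h^j(P;E)$, for $j\le2$ and $P$ a proper standard parabolic subgroup. If $P$ has unipotent radical $U_P$, then $H^j(P;E)=H^j(P/U_P;E^{U_P})$. The group $P/U_P$ is an extension of a product of groups $SL(m,p)$ by a product of cyclic groups. It therefore has a presentation whose numbers of generators and relators are bounded independently of $p$ [8]. As $U_P\supset X_{1d}$, inequality (3) gives (ii).

For (iii), induce to $S$ a non-trivial irreducible rational representation of $R_1$. The result contains $E$ with a positive multiplicity that is at most $(p-1)\dim E/(p^{d-1}-1)$. The Schur index divides this multiplicity.

*Characteristic $p$.* Now $E$ is a restricted simple module for the algebraic group [22], so it has a weight decomposition. Its only vectors killed by all $d-1$ simple root elements of the Lie algebra are those of highest weight. So the zero weight space embeds in the sum of the weight spaces of the simple roots. All $d(d-1)$ roots have equal multiplicity, so that space has dimension at most $\dim E/d$.

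Let $1\ne g\in A$ and $0<s<d$. At most the fraction $4/(d-1)$ of the $s$-element subsets of the basis are $g$-invariant. Indeed, an invariant subset yields at least $d-1$ subsets $B$ on exchanging one element for an outside element. The two exchanged elements lie in $gB\setminus B$ and $B\setminus gB$, which have at most two elements each, so each $B$ arises at most four times. Apply this to the set of coordinates at which a non-zero weight is greatest. It shows that $g$ fixes at most the fraction $4/(d-1)$ of any non-zero Weyl orbit. The weight spaces in free $A$-orbits therefore form a free submodule of small codimension.

Let $U$ be the unitriangular subgroup of $S$ and $T$ the diagonal subgroup. Then $H^j(S;E)$ embeds in $H^j(U;E)^T$. Filtering $E$ shows that its dimension is at most the sum, over the $T$-weights of $H_j(U;\mathbb F_p)$, of their multiplicities in $E$. For $j=1$ these weights are the simple roots, and the sum is at most $\dim E/d$.

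The group $U$ has a presentation on the simple root elements in which each relator either involves at most three consecutive generators or says that two non-adjacent generators commute [5]. By Hopf's formula, $H_2(U;\mathbb F_p)$ is spanned by the images of the $H_2$ of the corresponding subgroups.

* Subgroups of the first kind contribute at most $21d$ weights. Each is a positive root or a sum of two, and has Weyl orbit of size at least $d(d-1)$.
* Those of the second kind contribute fewer than $d^2$ further weights. Each has orbit of size $\binom d2\binom{d-2}2$.

For large $d$ and $p$ the members of these orbits remain distinct as characters of $T$. Hence $h^2(S;E)=O(1/d)\dim E$. ∎

## 5. The construction of cobordisms

A *junction* is a 3-manifold $Z$, marked by a group $\Delta$, with two homomorphisms $\chi_1,\chi_2:\Delta\to C$ that together induce an isomorphism $H_1(Z)\to C\times C$. For each $i$ it is required that:

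(J1) for some spin structure, $(Z,\chi_i)$ is zero in $\Omega_3^{\rm Spin}(BC)$;

(J2) $\rho_{\chi_i}(Z)=\pm1$;

(J3) the first homology of the double cover defined by $\chi_i$ is a finite 2-group.

The model is the boundary of a neighbourhood of a standard projective plane in $S^4$. A marked homology sphere $Y$ is said to *fit* $Z$ if
$$\delta_F(Y)+\delta_F(Z)<0\ \text{ for every field }F,\qquad |\rho(Y)-\rho(Z)|+\delta_{\mathbb Q}(Y)+\delta_{\mathbb Q}(Z)<0 .\tag{4}$$

**Theorem 4.** *Suppose that homology spheres $Y$ and $Y'$, marked by $\Gamma$ and $\Gamma'$, both fit the junction $Z$. Then there is a topological homology cobordism from $Y$ to $Y'$ with fundamental group $G*_\Delta G'$, where $G\supset\Gamma$ and $G'\supset\Gamma'$ are finite. The inclusions of the ends induce the markings. The group $G$ can be taken arbitrarily large, and if $\Gamma\neq1$ then $\Gamma$ normally generates $G*_\Delta G'$.*

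*Proof.* Take $S$ from Lemma 3, with $A=\Gamma\times\Delta$ and $\epsilon$ small. Let $G=S\times C$. Embed $\Gamma$ in $S$, and embed $\Delta$ in $G$ using its inclusion in $S$ together with $\chi_1$.

Since $H_1(S)=H_2(S)=0$,
$$\Omega_3^{\rm Spin}(BG)=H_3(S)\oplus\Omega_3^{\rm Spin}(BC).$$
By Lemma 3(i) and (J1), both $Y$ and $Z$ vanish in this group. After surgery on circles there is thus a connected spin manifold $V$ with $\partial V=Y\sqcup-Z$ and $\pi_1V=G$.

The map $H_1(\partial V)\to H_1(V)=C$ is onto, with kernel of order two. By duality $H_2(V)$ is torsion-free and $H_2(V,\partial V)$ has torsion subgroup of order two. The exact sequence of the pair then shows that the form on $H_2(V)$ is unimodular. It is even, so summing with copies of the $\pm E_8$ manifold makes it a sum of $k$ hyperbolic planes. The Euler characteristic of $V$ is then $2k$. All of $H_2(V)$ is spherical, because $H_2(G)=0$.

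Let $E$ be a non-trivial simple $G$-module over an algebraically closed field $F$. Then $h_0(V;E)=h_4(V;E)=0$ and
$$h_3(V;E)=h^1(V,\partial V;E)\ge h^0(\partial V;E).$$
The radical of the pairing on $H_2(V;E)$ has dimension at most $h_2(\partial V;E)=h^1(\partial V;E)$. The spherical classes have codimension $h_2(G;E)$. Therefore
$$r(E)\ge 2k\dim E+h^0(\partial V;E)-h^1(\partial V;E)-h_2(G;E)-h_2(G;E^*).\tag{5}$$

For the sign module, in characteristic other than 2, this and (J3) give $r(E)\ge2k+1$. If $E$ is large, then over each of $\Gamma$ and $\Delta$ it is the sum of a free module and a module of dimension at most $\epsilon\dim E$. Also $h_2(G;E)\le2\epsilon\dim E$ by the Künneth formula. So (5) gives
$$r(E)\ge\bigl(2k-\delta_F(Y)-\delta_F(Z)-O(\epsilon)\bigr)\dim E,\tag{6}$$
where the implied constant depends only on the marked manifolds $Y$ and $Z$. The $\delta_F$ take only finitely many values. Hence, for small $\epsilon$, (4) and Lemma 1 give a $k$-frame in $\pi_2V\otimes\mathbb Z_\ell$ for every $\ell$.

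It remains to check (b) of Lemma 2. The trivial component has a $k$-frame. The sign component has rank at least $2k+1$, has signature $\pm1$ by (1) and (J2), and contains $k$ hyperbolic planes at every prime. By the Hasse–Minkowski theorem it has a rational $k$-frame, and the complement is non-zero.

For a large complex representation $\alpha$, equation (1) gives
$$|\operatorname{sign}_\alpha V|\le\bigl(|\rho(Y)-\rho(Z)|+O(\epsilon)\bigr)\dim\alpha .\tag{7}$$
The corresponding component of $\pi_2V\otimes\mathbb Q$ is Morita equivalent to a $\pm$hermitian form over a division algebra. The degree $m$ of that algebra is at most $\epsilon\dim\alpha$. By the Hasse principle [21, Ch. 10], such a form is isotropic if it is non-singular of rank at least five and, at each infinite place, the associated complex hermitian form has both indices at least $m$.

The anisotropic part therefore has complex rank at most $4m+\max|\operatorname{sign}_\alpha V|$, the maximum being over the Galois conjugates of $\alpha$. By (4), (6) and (7), the hyperbolic part has complex rank greater than $2k\dim\alpha$. So it contains a $k$-frame and a further hyperbolic plane over the division algebra, as required.

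Lemma 2 now gives a $k$-frame in $\pi_2V$. Thus $V=W\,\#\,k(S^2\times S^2)$, where $\pi_1W=G$ and $H_2(W)=0$. Construct $W'$ in the same way from $Y'$ and $\chi_2$, with group $G'=S'\times C$. The map $H_1(Z)\to H_1(W)\oplus H_1(W')$ is an isomorphism, so $W\cup_Z-W'$ is a homology cobordism. Its group is $G*_\Delta G'$ by the Van Kampen theorem.

If $\Gamma\ne1$, killing $\Gamma$ kills $S$, and with it $\ker\chi_1\subset\Delta$. That kernel contains an element on which $\chi_2$ is non-trivial, and any such element normally generates $G'$. So $G'$ dies, hence $\Delta$ dies, and hence so does $G$. ∎

Signatures can be adjusted by the following instance of Wall's realisation of forms [23].

**Lemma 5.** *Let $Y$ be marked by $\Gamma$, and let $e$ be the central idempotent of a non-trivial simple component of $\mathbb Q\Gamma$. There is a manifold $Y'$, marked by $\Gamma$, such that $\rho_\alpha(Y')-\rho_\alpha(Y)=8\dim\alpha$ for the irreducible $\alpha$ belonging to $e$, while all other $\rho_\alpha$ are unchanged. For every subgroup of $\Gamma$, the corresponding covers of $Y$ and $Y'$ have the same first homology. Each spin structure on $Y$ extends over a bordism to $Y'$ over $B\Gamma$. The same holds with $-8$ in place of $8$.*

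*Proof.* Let $B$ be the matrix of four hyperbolic planes. Over each $\mathbb Z_\ell$ it is equivalent to $E_8$ by a matrix of determinant 1. As $SL_8(\mathbb Z)$ maps onto $SL_8(\mathbb Z/2|\Gamma|)$, there is a Gram matrix $B'$ for $E_8$ that is congruent to $B$ modulo $2|\Gamma|$. Then $B+(B'-B)e$ is an even hermitian matrix over $\mathbb Z\Gamma$. Its inverse $B^{-1}+(B'^{-1}-B^{-1})e$ is also defined over $\mathbb Z\Gamma$.

Change crossings in an 8-component unlink in $Y$, along arcs representing suitable group elements, so that attaching 2-handles to $Y\times[0,1]$ along the resulting link realises this matrix. Let $Y'$ be the new boundary. The attaching circles are null-homotopic and the matrix is invertible, so both ends have the same twisted first homology as the trace. Evenness gives the assertion about spin structures, and (1) gives the signatures. For $-8$, negate the matrix. ∎

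Note that this changes $|\Gamma|\rho(Y)$ by $\pm8\dim_{\mathbb Q}e\mathbb Q\Gamma$.

**Lemma 6.** *(a) Let $n>1$ with $n\equiv\pm1\pmod 8$, and let $R\in\pm(16n^2+2)/3+8\mathbb Z$. There is a junction with $|\Delta|=8n$, with $\tilde Z$ a homology sphere, and with $\rho(Z)=R/8n$.*

*(b) Let $R\in\frac13+\frac43\mathbb Z$. There is a junction with $|\Delta|=12$, with $H_1(\tilde Z)$ finite cyclic, and with $\rho(Z)=R/12$.*

*Proof.* For $n$ as in (a), let
$$Q=\langle x,y: x^{2n}=y^2,\ yxy^{-1}=x^{-1}\rangle\subset SU(2),$$
a group of order $8n$, and let $Z_0=S^3/Q$. Let $\chi_0$ be the character with kernel $\langle x\rangle$, and let $\chi_1,\chi_2$ be the other two characters of order two. The kernels of $\chi_1$ and $\chi_2$ have abelianisation $\mathbb Z/4$, which gives (J3).

Up to orientation, $Z_0$ bounds the plumbing of $(-2)$-spheres on the graph $D_{2n+2}$. This graph is a path $v_1,\dots,v_{2n}$ with two further vertices $a,b$ joined to $v_1$. Each of
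$$a+v_2+v_4+\dots+v_{2n},\qquad b+v_2+v_4+\dots+v_{2n},\qquad a+b$$
meets every class evenly, and so is the branch set of a double cover. These covers restrict to the three non-trivial characters of $Q$. The first two are interchanged by a symmetry of the plumbing, whereas $\chi_0$ is the only one with cyclic kernel. So they are, in order, $\chi_1,\chi_2,\chi_0$.

Remove neighbourhoods of the disjoint spheres $a,b,v_2,v_4,\dots,v_{2n}$. This gives a bordism from $Z_0$ to copies of $\mathbb RP^3$, over which all three characters extend. With the spin structure of the plumbing, it shows that $(Z_0,\chi_i)$, for $i=1,2$, is $n+1$ times the class of $\mathbb RP^3$.

Changing the spin structure by $\chi_0$ changes it on exactly one of those $n+1$ copies. The two spin structures on $\mathbb RP^3$ have Rochlin invariants $\pm1$, so they are interchanged by an orientation-reversing diffeomorphism and give opposite classes. The multiple thus becomes $n-1$. Since $\Omega_3^{\rm Spin}(BC)\cong\mathbb Z/8$ [12], one of the two spin structures gives (J1).

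For $K\subset Q$, let $T(K)$ be the sum of $\cot^2(\theta_g/2)$ over its non-trivial elements. Then
$$T(Q)=\frac{16n^2+2}3,\qquad T(\ker\chi_1)=T(\ker\chi_2)=\frac{4n^2+2}3,$$
and $T(K)=(|K|-1)(|K|-2)/3$ when $K$ is cyclic. By (2), $\rho_{\chi_1}(Z_0)=\rho_{\chi_2}(Z_0)=n$. For the marking by $\Delta=Q/K$, formula (2) gives
$$|\Delta|\rho(Z_0)=\frac{T(Q)-T(K)}{|K|}.$$

Suppose that the three characters factor through $\Delta$. Apply Lemma 5 repeatedly to $\chi_1$ and $\chi_2$ to obtain (J2), and then to $\chi_0$. This gives junctions in which $|\Delta|\rho$ takes any value congruent modulo 8 to the one displayed.

For (a), take $K=1$ and use both orientations. For (b), take $n=3t$ and $K=\langle x^6\rangle$, which has order $2t$. The displayed value is then $70t/3+1$. For $t=3,5,11,13,19,21$ it is congruent modulo 8 to
$$\tfrac{21}3,\ \tfrac{17}3,\ \tfrac53,\ \tfrac13,\ \tfrac{13}3,\ \tfrac93$$
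respectively, and these are all the classes required. ∎

## 6. The example of the Poincaré sphere

A *chain* is a sequence $Y_0,Y_1,\dots,Y_s=S^3$ of marked homology spheres, all but the last marked by non-trivial groups, in which each consecutive pair fits some common junction.

**Theorem 7.** *A contractible manifold bounded by the Poincaré sphere $P$ has infinitely many locally flat embeddings in $S^4$ whose complements have pairwise non-isomorphic fundamental groups.*

*Proof.* Mark $P$ by its fundamental group, of order 120. By (2), with one of its orientations, $\rho(P)=361/180$. The irreducible representations of $A_5$ of degrees 4 and 5 give components of the rational group algebra of coprime dimensions 16 and 25. So Lemma 5 gives, for each integer $j$, a marked homology sphere $P_j$ with
$$\rho(P_j)=\frac1{180}+\frac j{15},\qquad \delta_F(P_j)=-\frac1{120}\ \text{ for all }F,$$
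and with $P_{30}=P$.

The junctions of Lemma 6(b) have $\delta_F\le0$ and $\delta_{\mathbb Q}=-1/12$, and their values of $\rho$ are spaced $1/9$ apart. One of them lies within $1/18$ of the mean of $\rho(P_j)$ and $\rho(P_{j+1})$. Both $P_j$ and $P_{j+1}$ fit it, because
$$\frac1{18}+\frac1{30}<\frac1{12}+\frac1{120}.$$
Also $P_0$ and $S^3$ both fit the junction with $\rho=1/36$. Hence every $P_j$ begins a chain.

Now let $Y_0$ begin any chain. Stack the cobordisms given by Theorem 4 and cap the final $S^3$ with a ball. The result is an acyclic manifold $X$ bounded by $Y_0$. Its group is an iterated amalgam of finite groups, so it is virtually free and contains each of them. Applying the last assertion of Theorem 4 along the chain shows that $\pi_1X$ is normally generated by $\pi_1Y_0$.

If $M$ is contractible with boundary $Y_0$, then $M\cup-X$ is a simply connected homology 4-sphere, and so is $S^4$. The orders of the finite subgroups of $\pi_1X$ are bounded, but the bound can be made as large as desired by the choice of the first group $G$. Infinitely many isomorphism types therefore occur. ∎

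The use of infinite groups cannot be avoided here. Suppose that an acyclic manifold $X$ has finite group $G$, and mark its boundary $Y$ by the image $\Gamma$ of $\pi_1Y$. The universal cover of $X$ has second Betti number $|G|+[G:\Gamma]-2$, and by (1) its signature is $|G|\rho(Y)$. Thus
$$|\rho(Y)|<1+1/|\Gamma|.$$
Both non-trivial markings of $P$ have $|\rho|=361/180$. So every non-trivial knot group of the manifold in Theorem 7 is infinite. In particular it is never a quotient of the group of the boundary, as the groups constructed in [13] all are.

## 7. Arbitrary contractible 4-manifolds

**Lemma 8.** *An aspherical homology 3-sphere $Y$ has a sequence of markings, with nested kernels of trivial intersection, along which $\sup_F|\delta_F(Y)|\to0$.*

*Proof.* For subgroups of finite index in $\pi_1Y$, the quantity $(\text{rank}-1)/\text{index}$ does not increase on passing to smaller subgroups. As $\pi_1Y$ is residually finite, it is enough to find subgroups for which this quantity is arbitrarily small.

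If $Y$ is not a graph manifold, it is virtually fibred [2, 19], and the cyclic covers of a fibred cover have bounded rank.

If $Y$ is a graph manifold, possibly Seifert fibred, take a finite quotient in which the regular fibre of each piece has order at least $m$. A piece of the cover that has degree $q$ covers its base orbifold with degree at most $q/m$, so its group has rank $O(q/m)$. The number of splitting tori in the cover is $O(\text{index}/m)$. The total rank is therefore $O(\text{index}/m)$. ∎

Write $\|r\|$ for the distance from $r$ to the nearest integer. Call $r$ *exceptional* if $\|r\|$ is $\frac1{12},\frac38,\frac5{12}$ or $\frac12$.

**Theorem 9.** *Let $M$ be a compact contractible topological 4-manifold. Suppose that $\partial M$ has a prime summand $Y\ne S^3$ for which $\rho^{(2)}(Y)$ is not exceptional. Then $M$ has infinitely many locally flat embeddings in $S^4$ whose complements have pairwise non-isomorphic, virtually free fundamental groups. Any given finite set of non-trivial elements of $\pi_1Y$ can be made to remain non-trivial in the complements.*

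*Proof.* It is enough to show that $Y$ begins a chain, with a marking that kills none of the given elements. For then, if $\partial M=Y\#Y''$, take the boundary connected sum of the manifold $X$ of Theorem 7 with a contractible manifold bounded by $Y''$, and glue this to $M$. The Poincaré sphere has been dealt with, so by geometrisation $Y$ may be assumed aspherical.

The *window* of a junction from Lemma 6(a) is the open interval with centre $\rho(Z)$ and radius $1/8n$. Such a junction has $\delta_F=-1/8n$ for every $F$.

The number $(16n^2+2)/3$ is congruent modulo 8 to $2/3$ if $3\mid n$, and to $6$ otherwise. So $r$ lies in a window if, for some $n>1$ with $n\equiv\pm1\pmod8$, either
$$3\mid n\ \text{ and }\ \|nr\|<\tfrac5{24},\qquad\text{or}\qquad 3\nmid n\ \text{ and }\ \tfrac18<\|nr\|<\tfrac38 .$$
Every non-exceptional $r$ satisfies one of these conditions, as follows.

* Suppose that $24r\notin\mathbb Z$, and let $n$ run through the positive integers congruent to 15 modulo 24. The values of $nr$ in $\mathbb R/\mathbb Z$ form a coset of the group generated by $24r$, or are dense. If that group has more than two elements, they meet the arc $\|\cdot\|<5/24$, which is longer than $1/3$. If it has two elements, the values are odd multiples of $1/16$, and one has norm $1/16$ or $3/16$.
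* Suppose that $24r\in\mathbb Z$, so that $15r\in\frac18\mathbb Z$. If $\|15r\|\le1/8$, take $n=15$. Otherwise try $7r=15r-8r$ and $23r=15r+8r$. When $8r\in\mathbb Z$, these succeed if $\|15r\|=1/4$. When $8r\notin\mathbb Z$, one of them succeeds if $\|15r\|$ is $3/8$ or $1/2$. The values that remain are exactly the exceptional ones.

An exceptional $r$ has $15r\in\frac58\mathbb Z$ and $\|15r\|\ge1/4$. So no interval $[i+\frac14,\,i+\frac34]$, with $i$ an integer, contains two such values of $15r$. Between any two exceptional numbers there is therefore one of the numbers $\rho(P_j)$. Consequently $\rho^{(2)}(Y)$ is joined to some $\rho(P_j)$ by a compact interval $I$ containing no exceptional number.

The windows cover $I$. Choose $\epsilon>0$ so that, for each $r\in I$, some window contains $[r-3\epsilon,\,r+3\epsilon]$. Choose points
$$r_0=\rho^{(2)}(Y),\ r_1,\ \dots,\ r_s=\rho(P_j)$$
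in $I$, with $s\ge1$ and with consecutive points at most $\epsilon$ apart.

Let $\Gamma_1,\Gamma_2,\dots$ be the marking groups given by Lemma 8, with $\Gamma_1\ne1$. A non-trivial simple component of $\mathbb Q\Gamma_1$ is also a component of every $\mathbb Q\Gamma_q$. Take $q$ so large that the marking of $Y_0=Y$ by $\Gamma_q$ kills none of the given elements and satisfies
$$|\rho(Y_0)-r_0|<\epsilon,\qquad \delta_F(Y_0)<\epsilon\ \text{ for all }F,\qquad 8|\Gamma_1|/|\Gamma_q|<\epsilon .$$
Repeated use of Lemma 5 with that component gives, for $0<i<s$, marked homology spheres $Y_i$ with $|\rho(Y_i)-r_i|<\epsilon$ and $\delta_F(Y_i)<\epsilon$. Put $Y_s=P_j$.

Both $\rho(Y_i)$ and $\rho(Y_{i+1})$ are within $2\epsilon$ of $r_i$. So $Y_i$ and $Y_{i+1}$ both fit a junction whose window contains $[r_i-3\epsilon,\,r_i+3\epsilon]$. Following $Y_0,\dots,Y_s$ by a chain from $P_j$ gives a chain from $Y$. ∎

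**Corollary 10.** *The conclusion of Theorem 9 holds whenever $\partial M$ has a Seifert fibred summand other than $S^3$. In particular it holds for Mazur's manifold.*

*Proof.* By Theorem 7 and the first paragraph of the last proof, the summand may be taken to be an aspherical $Y=\Sigma(a_1,\dots,a_k)$. Put $N=\prod a_i$.

For a marking with sufficiently small kernel, $\tilde Y$ is a circle bundle and $\Gamma$ acts on the associated disc bundle. Let $m$ be the order of the regular fibre in $\Gamma$. With suitable orientation, the disc bundle and its quotient both have signature $-1$. The zero section has self-intersection $-|\Gamma|/Nm^2$, and the points over the exceptional fibres contribute Dedekind sums $s(\cdot,\cdot)$. The $G$-signature theorem [11] gives
$$\pm\rho(Y)=1-\frac1{|\Gamma|}-\frac{1-m^{-2}}{3N}+4\sum_i s(N/a_i,\,a_i).$$
(For $P$ this formula gives $361/180$, in agreement with (2).) In the limit,
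$$\pm\rho^{(2)}(Y)=1-\frac1{3N}+4\sum_i s(N/a_i,\,a_i).$$

There are at least three pairwise coprime $a_i$, so one of them, $a$, has a prime factor $p\ge5$. Let $b=N/a$ and $bb^*\equiv1\pmod a$. Then $12s(b,a)-(b+b^*)/a$ is an integer, and the other Dedekind sums are $p$-integral. Hence $\pm\rho^{(2)}(Y)$ differs from $b/3a$ by a $p$-integral number. Its denominator is divisible by $p$, so it is not exceptional.

Mazur's manifold has boundary $\Sigma(2,5,7)$ [3], for which $|\rho^{(2)}|=19/210$. ∎
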